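# The maximum order of an irreducible braced triangulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cruickshank, Kastis, Kitson and Schulze proved that an irreducible braced triangulation of the sphere with $b$ braces has at most $11b-4$ vertices. We show that the maximum is exactly $\lfloor 7b/2\rfloor$ for every $b\ge2$, and we determine all extremal examples when $b$ is even. We also extend the bound to every closed surface. In Euler genus $g\geq 1$ the maximum is $7b/2+\Theta(g)$, with absolute implied constants.

## 1. Introduction

A *triangulation* is a simplicial triangulation of a closed connected surface. A *braced triangulation* $G=(P,B)$ is a simple graph obtained from a triangulation $P$ by adding a set $B$ of edges, called *braces*, between non-adjacent vertices. A *triangle* is a 3-cycle. It is *non-facial* if it does not bound a face of $P$.

An edge of $P$ is *contractible in $G$* if it lies in no non-facial triangle of $G$. We call $G$ *irreducible* if no edge of $P$ is contractible in $G$. On the sphere these are the definitions of [1]. The irreducible braced triangulations with $b\geq1$ braces are the base graphs from which all braced triangulations with $b$ braces are generated by vertex splitting. This is how they are used in rigidity theory.

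Let $f(b)$ be the maximum number of vertices of an irreducible braced triangulation of the sphere with $b$ braces. Define $f_\Sigma(b)$ in the same way for a surface $\Sigma$.

### Previous results

Cruickshank, Kastis, Kitson and Schulze [1] proved that
$$f(b)\le 11b-4,\qquad\text{and}\qquad f(b)\le 4b^2-2b\quad\text{for } b\ge2 .$$
They also classified the irreducible examples for $b\le2$, obtaining $f(1)=5$ and $f(2)=7$. They note that the case $b=1$ is implicit in work of Jordán and Tanigawa [2]. To my knowledge these are the best previous bounds, and no value $f(b)$ with $b\ge3$ was known.

For surfaces of Euler genus $g\ge1$, the results I know concern the unbraced case. Joret and Wood [3] proved $f_\Sigma(0)\le13g-4$. Sulanke [5], refining a construction of Nakamoto and Ota [4], proved $f_\Sigma(0)\ge\lfloor 17g/4\rfloor$ for orientable $\Sigma$ and $f_\Sigma(0)\ge\lfloor 11g/2\rfloor$ for non-orientable $\Sigma$.

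### New results

**Theorem 1.** For every $b\ge2$,
$$f(b)=\lfloor 7b/2\rfloor .$$

The upper bound is a special case of a finer inequality that holds on every surface. Throughout, degrees and neighbours are taken in $P$ unless stated otherwise. Call a brace *tight* if one of its ends has degree 3, and its two ends have a common neighbour of degree 4 that lies on no brace.

**Theorem 2.** Let $\Sigma$ be a surface of Euler genus $g\ge0$.

(a) If an irreducible braced triangulation of $\Sigma$ has $n\ge6$ vertices and $b$ braces, of which $k$ are tight, then
$$n\ \le\ 3b+\frac k2+140g\ \le\ \frac{7b}2+140g .$$

(b) If $b,g\ge1$, then
$$f_\Sigma(b)\ge\begin{cases}\lfloor 7b/2+17g/4\rfloor&\text{if $\Sigma$ is orientable,}\\ \lfloor 7b/2+11g/2\rfloor&\text{otherwise.}\end{cases}$$

Thus the coefficient $7/2$ is optimal on every surface. The constant 140 is not optimised, and for $b=0$ the bound of [3] is better.

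The last theorem uses two simple constructions, which are defined in Section 4.

**Theorem 3.** Let $b\ge2$ be even. The irreducible braced triangulations of the sphere with $b$ braces and $7b/2$ vertices are exactly those obtained from an octahedral scaffold with $b$ marked faces by plugging every marked face.

We prove the upper bound by discharging. Each brace sends at most 7 units of charge, and all but at most $140g$ vertices receive at least 2. Apart from standard facts about surfaces, the only external input is the existence of two small irreducible triangulations, used in Theorem 2(b).

## 2. Links and chords

In Sections 2 and 3, $G=(P,B)$ is an irreducible braced triangulation with $n\ge6$ vertices on a surface $\Sigma$ of Euler genus $g$.

Write $N(y)$ and $d(y)$ for the neighbourhood and degree of $y$ in $P$. For a brace $e=uv$, put
$$X_e=N(u)\cap N(v).$$

The *link* $L_y$ is the cycle on $N(y)$ formed by the edges opposite $y$ in the faces at $y$. A *chord at $y$* is an edge of $G$ joining two non-consecutive vertices of $L_y$. A chord is *solid* if it is an edge of $P$. A brace $e$ is a chord at $y$ exactly when $y\in X_e$. Two pairs of vertices of $L_y$ *cross* if they consist of four distinct vertices and alternate around $L_y$.

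We use four elementary facts.

**(F1)** If $u,c\in N(y)$ and $uc\in E(P)$, then $yuc$ is a face or $uc$ is a solid chord at $y$.

**(F2)** If $uya$, $uyc$ and $uac$ are faces, then $d(u)=3$. Indeed, the cycle $L_u$ contains the triangle $yac$.

**(F3)** No two vertices of degree 3 have the same neighbourhood. Otherwise their six faces form a sphere, which must be all of $P$, and then $n=5$.

**(F4)** If $d(x)=3$ and $xw$ is the only brace at $x$, then $w$ is adjacent in $G$ to every $z\in N(x)$. Indeed, every triangle of $P$ through $x$ is a face, so the non-facial triangle containing $xz$ must be $xzw$.

The next observation is familiar from the study of unbraced irreducible triangulations (compare [6]).

**Lemma 4.** Let $\Gamma$ be a set of pairwise non-crossing chords at $y$, and let $ac\in\Gamma$. Each of the two $a$–$c$ paths in $L_y$ contains a subpath whose ends are joined by a chord of $\Gamma$ and whose internal vertices lie on no chord of $\Gamma$. In particular, at least two vertices of $L_y$ lie on no chord of $\Gamma$.

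*Proof.* In the given path, take a shortest subpath whose ends are joined by a chord of $\Gamma$. It has at least one internal vertex. A chord of $\Gamma$ at an internal vertex would either cross that chord or give a shorter such subpath. ∎

Call a vertex $y$ *singular* if $P$ has two cycles $C,D$, each of length at most 4, such that $V(C)\cap V(D)=\{y\}$ and the two neighbours of $y$ on $C$ cross its two neighbours on $D$ in $L_y$. Otherwise call $y$ *regular*. On the sphere every vertex is regular, by the Jordan curve theorem.

For other surfaces we combine the intersection form with a random ordering, as in the standard proof of Bollobás's set-pair inequality.

**Lemma 5.** There are at most $140g$ singular vertices.

*Proof.* For each singular $y$, fix cycles $C_y,D_y$ as in the definition. Order $V(P)$ uniformly at random. Call a singular vertex $y$ *good* if it is the last vertex of $C_y$ and the first vertex of $D_y$. Put $i=|V(C_y)|-1$ and $j=|V(D_y)|-1$, so that $i,j\in\{2,3\}$. Then $y$ is good with probability
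$$\frac{i!\,j!}{(i+j+1)!}\ \ge\ \frac{3!\,3!}{7!}=\frac1{140}.$$
It therefore suffices to show that every ordering has at most $g$ good vertices.

Let $y_1<\dots<y_m$ be the good vertices. Consider the mod 2 intersection form on $H_1(\Sigma;\mathbb F_2)$, a space of dimension $g$. The curves $C_{y_i}$ and $D_{y_i}$ meet once and cross there, so $[C_{y_i}]\cdot[D_{y_i}]=1$.

If $i<j$, then every vertex of $C_{y_i}$ precedes every vertex of $D_{y_j}$. These cycles are therefore disjoint, and $[C_{y_i}]\cdot[D_{y_j}]=0$. Hence the matrix $([C_{y_i}]\cdot[D_{y_j}])$ is triangular with unit diagonal, and $m\le g$. ∎

At a regular vertex $y$ we have two further facts.

**(F5)** No two solid chords at $y$ cross. Otherwise the triangles they form with $y$ show that $y$ is singular.

**(F6)** If a brace $e=uv$ crosses a solid chord $ac$ at $y$, then $X_e\subseteq\{y,a,c\}$. Otherwise take $p\in X_e\setminus\{y,a,c\}$. The cycles $yac$ and $yupv$ show that $y$ is singular.

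## 3. The upper bound

### 3.1. Active braces

A *cap* is a brace that has an end of degree 3 and shares neither end with another brace. Let $e=xw$ be a cap with $d(x)=3$. Since $w$ lies on no other brace, (F4) gives $N(x)\subseteq N(w)$. Then (F3) gives $d(w)\ge4$. We call $x$ the *tip* and $w$ the *foot* of the cap. Note that $X_e=N(x)$ is the vertex set of a triangle of $P$.

A vertex is *anchored* if it lies on a brace and is not the foot of a cap. Let $U$ be the set of regular vertices that are not anchored. Thus each vertex of $U$ either lies on no brace or is a foot.

For $y\in U$, let $\Gamma_y$ consist of

- all solid chords at $y$, and
- all braces that are chords at $y$ and have at least one end lying on no solid chord at $y$.

A vertex that lies on some chord at $y$ lies on a chord of $\Gamma_y$.

A brace $e$ is *active at* $y\in U$ if $e\in\Gamma_y$ and $e$ crosses another member of $\Gamma_y$. Let $A_e\subseteq X_e\cap U$ be the set of vertices at which $e$ is active.

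**Lemma 6.** At every $y\in U$, some brace is active.

*Proof.* We first show that at most one vertex of $L_y$ lies on no chord at $y$.

Suppose $y$ lies on no brace. For each $z\in N(y)$, the edge $yz$ lies in a non-facial triangle $yzw$. Then $w\in N(y)$, and $zw$ is a chord at $y$.

Suppose instead that $y$ is the foot of a cap $xy$. The same argument applies to each $z\in N(y)\setminus N(x)$, because $z$ is not adjacent to $x$ in $G$, and hence $w\ne x$. The three vertices of $N(x)$ are pairwise adjacent and $d(y)\ge4$, so two of them are joined by a solid chord at $y$.

In both cases $\Gamma_y$ is non-empty and covers all but at most one vertex of $L_y$. By Lemma 4, two members of $\Gamma_y$ cross. By (F5), one of them is a brace. ∎

Call a brace $e$ *small* if $|A_e|\le2$ or if $X_e$ is the vertex set of a triangle of $P$. Otherwise call it *large*. Every cap is small, and every small brace has $|A_e|\le3$.

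**Lemma 7.** If a large brace is active at $y$, then some brace $e'$ has $A_{e'}=\{y\}$.

*Proof.* Let $e=uv$ be large and active at $y$. If $e$ crossed a solid chord $ac$ at $y$, then (F6) and $|A_e|\ge3$ would give $X_e=\{y,a,c\}$, and $e$ would be small. So $e$ crosses no solid chord at $y$. It therefore crosses a brace $e'=u'v'\in\Gamma_y$, and $y\in A_{e'}$.

We claim that $e'$ is not a cap. Suppose it is, with tip $u'$. Let $a,c$ be the neighbours of $u'$ on $L_y$. Then $N(u')=\{y,a,c\}$, and $ac$, $v'a$, $v'c$ are edges of $P$. In particular $e\ne ac$. But any pair other than $\{a,c\}$ that crosses $\{u',v'\}$ also crosses $\{v',a\}$ or $\{v',c\}$. So $e$ crosses a solid chord at $y$, a contradiction.

Thus neither $e$ nor $e'$ is a cap. The four distinct vertices $u,v,u',v'$ are therefore anchored, and none of them is in $U$.

Suppose there is $q\in A_{e'}\setminus\{y\}$. Since $|A_e|\ge3$, we can choose $p\in A_e\setminus\{y,q\}$. As $p,q\in U$, the cycles $yupv$ and $yu'qv'$ meet only at $y$. They cross there, contradicting the regularity of $y$. ∎

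Call $y\in U$ *critical for* a brace $e$ if $y$ lies on no brace and $e$ is the only brace active at $y$.

**Lemma 8.** Let $y$ be critical for $e=uv$. Then:

(i) $e$ is the only chord at $y$ that contains $u$ or $v$;

(ii) the two neighbours of $u$ on $L_y$ are adjacent in $P$, and likewise for $v$;

(iii) every vertex of $X_e\setminus\{y\}$ is a neighbour on $L_y$ of both $u$ and $v$.

*Proof.* Put $\Gamma=\Gamma_y\setminus\{e\}$. This set is non-empty because $e$ is active. No two of its members cross, by (F5) and because no other brace is active at $y$. Since $y$ lies on no brace, the proof of Lemma 6 shows that $\Gamma_y$ covers every vertex of $L_y$. So $\Gamma$ covers every vertex of $L_y$ except possibly $u$ and $v$.

Apply Lemma 4 to any chord of $\Gamma$. The two resulting subpaths have disjoint non-empty sets of internal vertices, both contained in $\{u,v\}$. These sets must be $\{u\}$ and $\{v\}$. Consequently:

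- neither $u$ nor $v$ lies on a chord of $\Gamma$;
- every chord of $\Gamma$ crosses $e$, and hence is solid, since otherwise it would be a second active brace;
- the two neighbours of $u$ on $L_y$ are joined by a chord of $\Gamma$, and likewise for $v$.

This proves (ii). Applying (F6) to the chords in the last item proves (iii).

Finally, $u$ and $v$ lie on no solid chord at $y$. Every chord at $y$ containing one of them therefore belongs to $\Gamma_y$. By the first item it equals $e$, which proves (i). ∎

### 3.2. Discharging

Braces send charge to vertices by two rules.

**Rule 1.** An anchored vertex lying on exactly $j$ braces receives $2/j$ from each of them. The foot of a cap receives 1 from that cap.

**Rule 2.** A small brace $e$ sends charge to each $y\in A_e$. The amount is 2 if $A_e=\{y\}$ or if $y$ is critical for $e$. Otherwise the amount is 1.

**Lemma 9.** Every regular vertex receives at least 2.

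*Proof.* Anchored vertices receive 2 by Rule 1, so let $y\in U$. If a large brace is active at $y$, then the brace $e'$ of Lemma 7 is small and sends 2 to $y$.

Otherwise every brace active at $y$ is small and sends it at least 1. By Lemma 6 there is at least one such brace. If there are at least two, or if $y$ is a foot, then $y$ receives at least 2. In the remaining case $y$ is critical for its unique active brace, which sends it 2. ∎

**Lemma 10.** Every brace sends at most 7. A brace that is not tight sends at most 6.

*Proof.* Suppose $e=uv$ sends a total of $r$ by Rule 1 and a total of $s$ by Rule 2. Always $r\le4$. If both ends of $e$ lie on other braces, then $r\le2$. Moreover,
$$\text{if an end of $e$ has degree 3, then } r\le3. \tag{1}$$
Indeed, either $e$ is a cap and $r=2+1$, or one of its ends lies on another brace and receives at most 1 from $e$.

If $s\le2$ we are done. Assume $s\ge3$. Then $e$ is small and $|A_e|\in\{2,3\}$. By the definition of $\Gamma_z$,
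$$\text{for each $z\in A_e$, at least one of $u,v$ lies on no solid chord at $z$.} \tag{2}$$

**Case 1: no vertex is critical for $e$.** Then $s=|A_e|=3$, and $A_e=X_e$ is the vertex set of a triangle $yac$ of $P$. The same end of $e$ satisfies (2) at two of these three vertices. Say $u$ lies on no solid chord at $y$ and on no solid chord at $a$.

By (F1), $uya$, $uyc$ and $uac$ are faces. Hence $d(u)=3$ by (F2), and $r+s\le6$ by (1).

**Case 2: some vertex $y$ is critical for $e$.** Choose $a\in A_e\setminus\{y\}$, taking $a$ to be critical for $e$ if possible. By Lemma 8(iii), $a$ is a neighbour on $L_y$ of both $u$ and $v$. Let $c$ and $c'$ be the other neighbours on $L_y$ of $u$ and $v$, respectively. By Lemma 8(ii), $ac$ and $ac'$ are edges of $P$.

Now $u,c\in N(a)$ and $uc\in E(P)$. If $u$ lies on no solid chord at $a$, then $uac$ is a face by (F1). Since $uya$ and $uyc$ are also faces, this gives $d(u)=3$. The same argument applies to $v$. Thus
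$$\text{an end of $e$ lying on no solid chord at $a$ has degree 3.} \tag{3}$$
By (2) and (3), an end of $e$ has degree 3. So $r\le3$ by (1).

*Case 2a: $a$ is critical for $e$.* By Lemma 8(i) at $a$, together with (3), both $u$ and $v$ have degree 3. So $N(u)=\{y,a,c\}$ and $N(v)=\{y,a,c'\}$, and $c\ne c'$ by (F3). Hence $A_e=\{y,a\}$ and $s=4$.

The vertices $v$ and $c$ are distinct and non-consecutive on $L_y$. By Lemma 8(i) at $y$, they are not adjacent in $G$. So (F4) shows that $u$ lies on a second brace. By symmetry, so does $v$. Therefore $r\le2$ and $r+s\le6$.

*Case 2b: $y$ is the only vertex critical for $e$.* Then $s=|A_e|+1$. If $|A_e|=2$, we get $r+s\le6$.

If $|A_e|=3$, we get $r+s\le7$. In this case Lemma 8(iii) shows that the third vertex of $A_e$ equals both $c$ and $c'$. Hence $L_y$ is the 4-cycle $uavc$. So $y$ is a common neighbour of $u$ and $v$ that has degree 4 and lies on no brace. Since an end of $e$ has degree 3, the brace $e$ is tight. ∎

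**Proof of Theorem 2(a).** By Lemmas 5 and 9, the total charge received is at least $2(n-140g)$. By Lemma 10, the total charge sent is at most $6b+k$. ∎

## 4. Constructions

### Scaffolds

A *scaffold* is a triangulation of the sphere with a set of *marked* faces, such that every edge lies on a marked face or in a non-facial triangle. Two examples are:

- $S_3$, the tetrahedron with three marked faces;
- $S_4$, the octahedron with four pairwise edge-disjoint marked faces.

We also allow the *degenerate* scaffold $S_2$, a single triangle drawn on the sphere with both faces marked.

To *glue* two non-degenerate scaffolds, delete a marked face from each and identify the two boundary triangles. The common triangle becomes non-facial, so the result is a scaffold. A scaffold is *octahedral* if it is $S_2$ or is obtained from one or more copies of $S_4$ by repeated gluing. An octahedral scaffold with $t$ marked faces has $3t/2$ vertices.

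Gluing on a copy of $S_4$ adds three vertices and increases the number of marked faces by two. Using $S_2$, $S_3$ and $S_4$, we conclude:
$$\text{for every $t\ge2$ there is a scaffold with $t$ marked faces and $\lfloor3t/2\rfloor$ vertices.} \tag{4}$$
These are the base triangulations that Sulanke [5] used to construct large unbraced irreducible triangulations of surfaces.

### Plugs

To *plug* a face $acv$, perform three steps:

1. Insert a vertex $y$ in the face and join it to $a,c,v$.
2. Insert a vertex $u$ in the new face $acy$ and join it to $a,c,y$.
3. Add the brace $uv$.

Any of the three vertices of the face may play the role of $v$. We call $u,y$ the *inner vertices* of the plug and $a,c,v$ its *corners*.

These five vertices induce $K_5$. Each edge between them therefore lies in at least three triangles, and at most two of those are faces.

**Proof of Theorem 1.** Let $b\ge2$. An irreducible example on the sphere with $n\ge6$ satisfies $n\le\lfloor7b/2\rfloor$ by Theorem 2(a). For $n\le5$ this inequality is trivial.

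For the lower bound, take the scaffold in (4) with $t=b$ and plug every marked face. All new edges, and all edges of marked faces, lie in a $K_5$. Every other edge lies in a non-facial triangle of the scaffold, and that triangle remains non-facial. The result is therefore irreducible. It has $b$ braces and
$$\lfloor3b/2\rfloor+2b=\lfloor7b/2\rfloor$$
vertices. ∎

**Proof of Theorem 2(b).** The torus has an unbraced irreducible triangulation with 10 vertices (Lawrencenko [8]). The projective plane has one with 7 vertices (Barnette [7]). Both facts are also recorded in [5, Table 1].

If $\Sigma$ is orientable, let $M$ be the first of these triangulations and put $h=g/2$. Otherwise let $M$ be the second and put $h=g$.

Take the scaffold in (4) with $t=b+h$, and plug $b$ of its marked faces. Replace each remaining marked face by a copy of $M$ with one face deleted, identifying the boundary triangles. This gives a braced triangulation of $\Sigma$.

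The boundary of every marked face is now non-facial. Every non-facial triangle of the scaffold, or of a copy of $M$, remains non-facial. Every edge of a plug lies in a $K_5$. Hence the result is irreducible. Its number of vertices is
$$\lfloor3(b+h)/2\rfloor+2b+h\,(|V(M)|-3).$$
This equals $\lfloor7b/2+17g/4\rfloor$ in the orientable case and $\lfloor7b/2+11g/2\rfloor$ otherwise. ∎

## 5. The extremal examples

**Lemma 11.** A scaffold with $m$ vertices and $t$ marked faces satisfies $3t\ge2m$. If equality holds, the scaffold is octahedral.

*Proof.* This is clear for $S_2$. For $m\ge4$ we use induction on $m$.

Suppose there is a non-facial triangle $T$. Cut along $T$, and close each side with a marked face bounded by $T$. An edge not on $T$ has an end strictly on one side, so every triangle containing that edge lies in the corresponding part. Hence both parts are non-degenerate scaffolds with fewer than $m$ vertices.

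Their parameters satisfy $m=m_1+m_2-3$ and $t=t_1+t_2-2$. Therefore
$$3t-2m=(3t_1-2m_1)+(3t_2-2m_2),$$
and both assertions follow by induction.

Now suppose every triangle is a face. Then the marked faces cover all $3m-6$ edges.

If $m=4$, two faces cover only five edges. So $t\ge3$ and $3t>2m$.

If $m\ge5$, there is no vertex of degree 3, since its neighbours would form a non-facial triangle. Thus $6m-12\ge4m$, so $m\ge6$ and
$$3t\ge3m-6\ge2m .$$
Equality forces $m=6$, all degrees equal to 4, and exactly four marked faces, which are pairwise edge-disjoint. The scaffold is then $S_4$. ∎

**Proof of Theorem 3.** By Section 4, plugging all $b$ marked faces of an octahedral scaffold gives an irreducible example with $7b/2$ vertices.

Conversely, let $G=(P,B)$ be irreducible on the sphere with $n=7b/2\ge7$. By Theorem 2(a), every brace is tight.

*Each brace belongs to a plug.* Write a given brace as $uv$ with $d(u)=3$. Choose a common neighbour $y$ of $u$ and $v$ that has degree 4 and lies on no brace. Since $uv\notin E(P)$, the link of $y$ has the form $uavc$, and $N(u)=\{y,a,c\}$. The five faces containing $u$ or $y$ form a disc bounded by $acv$. Together with $uv$, this disc is a plug.

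The triangle $acv$ is not a face of $P$, since otherwise $n=5$. The link of $a$ contains the path $c,u,y,v$ but not the edge $cv$. Hence $d(a)\ge5$, and similarly $d(c)\ge5$. The link of $v$ contains the path $a,y,c$ but not the edge $ac$, so $d(v)\ge4$.

*The plugs have disjoint interiors.* Every inner vertex either has degree 3, or has degree 4 and lies on no brace. Every corner either has degree at least 5, or has degree at least 4 and lies on a brace. So no inner vertex of a plug is a corner of any plug.

Suppose two plugs share an inner vertex. The other inner vertex of the second plug is a neighbour of the shared vertex, so it belongs to the first plug. It is not a corner, so the two plugs have the same inner vertices $u,y$. They then have the same brace, since $v$ is the vertex opposite $u$ on $L_y$.

Thus the plugs of distinct braces have disjoint sets of inner vertices. They also have no common face, because every face of a plug contains one of its inner vertices. Each brace joins an inner vertex to a corner of the same plug. Consequently all neighbours in $G$ of an inner vertex lie in its own plug.

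*Removing the plugs leaves an octahedral scaffold.* Delete all $2b$ inner vertices, and mark the $b$ triangular faces so created. This removes every brace and leaves a triangulated sphere $P_0$ with $3b/2$ vertices. If $b=2$, then $P_0$ is the degenerate scaffold $S_2$.

Let $b\ge4$, and let $e$ be an edge of $P_0$ on no marked face. It lies in a non-facial triangle $T$ of $G$. The third vertex of $T$ is not an inner vertex, since otherwise $e$ would join two corners of its plug. So $T$ is a triangle of $P_0$. It is not a marked face, because it contains $e$. It is not an unmarked face, because those are faces of $P$.

Hence $P_0$ is a scaffold with $b$ marked faces and $3b/2$ vertices. By Lemma 11 it is octahedral. ∎

For $b=2$, Theorem 3 gives a triangle plugged on both sides, with the two braces ending at the same corner or at different corners. These are exactly the two seven-vertex examples found in [1].
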